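# Response and optimal compaction in the Random Tetris Model: exact results for tall piles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Random Tetris Model with $N$ elongated grains of random size in a silo of fixed even width. An identity for the potential energy shows that the closest packing has density $3/4$. For any two shaking amplitudes we construct a packing whose response is positive, then negative, then positive again. We then address the optimization of compaction. Every constant, cooling or cyclic procedure whose amplitude stays bounded away from one needs a time exponential in $N$ to compact a suitable packing. If the width is not a multiple of 8, a different procedure brings every packing to within a constant of the minimal energy in a time $\exp[O((\ln N)^4\ln\ln N)]$. It consists of one very strong shake followed by a train of weak taps.

## I. Introduction

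A pile of grains left alone remains in whatever metastable state it occupies, and it becomes denser only if it is shaken. Experiments in tall tubes show that this compaction is slow and depends on the sequence of amplitudes applied [2]. The Tetris models [3] reproduce both features from the geometrical frustration of grains hopping on a lattice under gravity.

Barrat and Loreto [1] simulated the Random Tetris Model (RTM), in which the amplitude $x$ is the ratio of upward to downward hopping probabilities. They reached two conclusions that concern us here.

- The response of the potential energy to an increase of $x$ is first positive and later negative. Against the reading of Ref. [4], they argued that no threshold in $x$ separates the two signs, although their runs showed no negative branch for $x\ge0.7$.
- The best way to compact the pile is to start from a large $x$ and to cool slowly.

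Later simulations have dealt with memory [5], fluctuation-dissipation ratios [6] and slow annealing [7]. Analytical results exist for simplified descriptions [8–10], and the layer equations of Ref. [3] already suggest times exponential in the height. To our knowledge, neither conclusion has been decided for the RTM itself, and its closest packing has not been determined.

We treat both questions for the grains of Ref. [1] in a tall silo. We prove that a negative response occurs at every amplitude (Theorem 1). We show that all the procedures of Ref. [1] are exponentially slow in the worst case (Theorem 2). Our main result is a procedure that reaches the closest packing from any initial packing in quasi-polynomial time (Theorem 3).

This procedure imitates vapour deposition, which is known to give unusually stable glasses [11]. Sequential deposition has also been used to build dense columns of spheres [12]. Barrier estimates and separations between schedules are familiar in simulated annealing [13–16], and we borrow tools from that field.

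The paper is organized as follows. Section II defines the model and describes its closest packings. Section III treats the response at constant amplitude, and Sect. IV treats cooling and cycles. Section V presents the faster procedure, and Sect. VI concludes.

## II. Model definition and closest packings

The sites of the tilted square lattice are $(i,j)$, with $i$ taken modulo the even width $L$ and with row index $j\ge0$. A NE bond joins $(i,j)$ to $(i,j+1)$, and a NW bond joins $(i,j)$ to $(i+1,j+1)$. The container has no lid.

We use the grains of type A of Ref. [1], with both orientations equally likely. In units of the bond length, a grain has arms $\frac12+u$ along the NE axis and $\frac12-u$ along the NW axis. Neighbouring grains do not overlap exactly when

$$u+u'<0\ \text{ on a NE bond},\qquad u+u'>0\ \text{ on a NW bond}.\tag{1}$$

The law of $u$ is continuous and symmetric, and (1) is unchanged by an odd increasing change of variable. We therefore take the $u$ independent and uniform on $(-1,1)$. The model is also invariant under the mirror map $(i,j)\to(j-i,j)$, $u\to-u$.

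Time is continuous. Each allowed upward move has rate $x/[2(1+x)]$ and each allowed downward move has rate $1/[2(1+x)]$, with $0\le x<1$. The energy $E$ is the sum of the heights $h_g$ of the grains, and the dynamics is reversible for the weight $x^E$. We write $\varepsilon=\ln(1/x)$. A *packing* is a configuration with no allowed downward move.

As in Ref. [1], a replica is switched from $x$ to $x'>x$ at time $t_w$. The response $R(t+t_w,t_w)$ is its mean energy minus that of the unperturbed pile, divided by $N$.

Throughout, $L$ is fixed and $N\to\infty$. "Typical" grains are those of an event whose probability tends to one. The constants $c,C>0$ depend only on $L$, and in Sect. III also on $x,x'$.

### Rearrangements

**Lemma 1.** (a) In a packing, no grain lies above two consecutive empty rows.

(b) Let two configurations of the same grains agree up to row $J$, and let their other $\nu$ grains lie within $2\nu$ rows above it. Then a path of allowed moves joins them, leaves the rows up to $J$ untouched, and keeps the other grains within $C\nu$ rows above $J$.

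*Proof.* Consider a non-empty row with two empty rows above it. A site of the next row has two lower neighbours, one on each kind of bond. If only one of them is occupied, that grain can step up to the site. If both are occupied, exactly one of the two grains can, by (1). So some grain of the row can step up. If the row holds just two grains, either can: it has an empty neighbour in its row when $L>2$, and one of its two steps satisfies (1) when $L=2$. The same argument applied downwards gives (a).

For (b), lift the $\nu$ grains one at a time from the top, raising the $k$-th lowest by $5k$ rows. The grains are then isolated and move freely. Two consecutive ones can be exchanged by bringing them into a common row, which is the reverse of the step just described. Do this for both configurations and connect the results. ∎

In particular, the dynamics is irreducible for $x>0$.

### The energy

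A *plaquette* is a set $\{(i,j),(i,j+1),(i+1,j+1),(i+1,j+2)\}$. It cannot be full, because its NE bonds would make the sum of the four $u$ negative and its NW bonds would make it positive. Hence the bulk density is at most $3/4$.

We call the plaquettes with $j=2k-2$ the *cells of level* $k$. Each bond lies in one cell, and each site above row 0 lies in two. A cell is *tight* if it has exactly one hole.

Let $n_j$ be the number of grains in row $j$, and put $M_j=n_0+\dots+n_j$. The numbers of *defects* are

$$d_0=L-n_0,\qquad d_k=3L-(n_{2k-2}+2n_{2k-1}+n_{2k})\ge0\quad(k\ge1).$$

For $k\ge1$, $d_k$ counts the holes in excess of one in the cells of level $k$. Summing over levels gives

$$M_{2k-1}+M_{2k}=L+3Lk-(d_0+\dots+d_k).\tag{2}$$

Put $I=\lfloor(2N-L)/3L\rfloor$ and $E_0=N-L+\sum_{k=1}^I(2N-L-3Lk)$. Inserting (2) into $E=\sum_{j\ge0}(N-M_j)$ yields

$$X:=E-E_0=\sum_{k=0}^I(I+1-k)\,d_k+\sum_g(h_g-2I-1)_+\ \ge0.\tag{3}$$

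We call a configuration *close-packed* if $X\le L$. For comparison, $E_0\simeq2N^2/3L$.

**Lemma 2.** (a) No grain can enter a hole whose two cells are tight. If $X\le K$, no move involves the rows $j\le2(I-K-1)$, and no grain lies above row $2I+1+K$.

(b) Take an infinite pattern with all $d_k=0$ and fill it row by row with $N$ grains. Then $X\le L/2$.

*Proof.* (a) One of the two cells does not contain the site that the grain leaves, so it would become full. By (3), $X\le K$ forces $d_k=0$ for $k\le I-K$ and gives the height bound.

(b) Let $M_j$ refer to the infinite pattern. For each $k\ge1$, $E$ contains the term $(N-M_{2k-1})_++(N-M_{2k})_+$ and $E_0$ contains $(2N-M_{2k-1}-M_{2k})_+$. They differ only if $M_{2k-1}<N<M_{2k}$, and then by at most $L/2$. ∎

### Line patterns

In a *line pattern*, the NE lines (those of fixed $i$) alternate between *full lines* and *half lines*. On a half line every second site is occupied, and we call these sites *studs*. Each half line may have its studs in even or in odd rows. Every plaquette of a line pattern has one hole.

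Call the rows of one parity *high* and the others *low*, choosing the parity so that the number $a$ of half lines with studs in high rows is at most $L/4$. If $a<L/4$, these half lines touch fewer than $L/2$ full lines. Some full line is then *free*, meaning that it touches none of them. The *aligned* pattern has $a=0$ with the even rows low, so that row 0 is full.

**Lemma 3.** Up to the mirror map, a close-packed configuration with $I\ge5L$ follows a line pattern in the rows $2L\le j\le2I-4L$. If $8\nmid L$, this pattern has $a<L/4$.

*Proof.* There are no defects up to level $I-L$. In that range let $v_k$ be the number of holes in row $2k$, so that $v_0=0$. By tightness, row $2k-1$ has $(L-v_{k-1}-v_k)/2$ holes. Hence every $v_k$ is even.

The $L$ plaquettes with middle row $2k$ contain $L+v_k-(v_{k-1}+v_{k+1})/2$ holes, counted with multiplicity. This number is at least $L$, so $v_k$ is concave. As it takes integer values in $[0,L]$, it equals a constant $v$ for $L\le k\le I-2L$. Every plaquette of the stated strip therefore has exactly one hole.

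Let $b(i,j)$ be the number of holes on the NE bond from $(i,j)$ to $(i,j+1)$. In the strip $b(i,j)+b(i+1,j+1)=1$, so $(-1)^i(2b(i,j)-1)$ is a function $f(j-i)$ on the integers modulo $L$.

If $f$ is constant, we have a line pattern. Otherwise $f(r-1)\ne f(r)$ for some $r$. Every interior site with $j-i=r$ then has $b=0$ on one of its two NE bonds, and is occupied. The mirror image thus has a full NE line extending over more than $L$ bonds, so its function $f$ is constant.

Finally, $a$ is $v$ or $L/2-v$. Since $v$ is even, $a=L/4$ requires $8\mid L$. ∎

We say that a set of grains is $\eta$-*balanced* if the empirical distribution function of its $u$ is everywhere within $\eta$ of the uniform one.

**Lemma 4.** For large $n$, any $\frac1{20L}$-balanced set of $n$ grains can be placed on the first $n$ sites, counted upwards from any row, of a line pattern with $a<L/4$.

*Proof.* Divide the sites into five classes:

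1. low-row sites of one free line;
2. low-row sites of the other full lines;
3. high-row sites of the full lines;
4. studs in low rows;
5. studs in high rows.

Sort the grains by increasing $u$ and give them to classes 1 to 5 in this order. Within classes 1, 2 and 4 let $u$ increase with height, and within classes 3 and 5 let it decrease.

Put $\delta=4/3L$, so that $a\delta<1/3$. At relative height $y\in[0,1]$, a grain of class $k$ is within $\frac1{10L}+O(1/n)$ of $z_k$, where

$$z_1=-1+\delta y,\qquad z_2=-1+\delta+(\tfrac23-\delta)y,\qquad z_3=\tfrac13-\tfrac23y,$$
$$z_4=\tfrac13+(\tfrac23-a\delta)y,\qquad z_5=1-a\delta y.$$

NE bonds join class 3 to class 1 or 2. NW bonds join 4 to 3, or 5 to 2. Classes 2 and 5 are empty for $L=2$, and $\delta\le1/3$ otherwise. Therefore

$$z_1+z_3\le-\tfrac23,\qquad z_2+z_3\le-\tfrac13,\qquad z_4+z_3\ge\tfrac13,\qquad z_5+z_2\ge\delta.$$

All margins exceed the errors, so (1) holds. ∎

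Applying this to the aligned pattern shows that typical grains admit a configuration with $X\le L/2$. The closest packing thus has density exactly $3/4$.

At most $[L(2I+2+X)]^N$ configurations have a given $X$. In equilibrium at any fixed $x>0$ it follows that $X=O(N\ln N)$ with probability tending to one. By (3), the lower half of the pile then has only $O(\ln N)$ defects. The asymptotic bulk density, whose fitted value depends on $x$ in Ref. [1], is therefore $3/4$ for every amplitude when the pile is tall.

The next lemma shows that a close packing can always be continued, however its upper grains happen to be arranged.

**Lemma 5.** Let $8\nmid L$. Take a large close-packed configuration $\sigma$, with its own value of $I$, and a large $\frac1{40L}$-balanced batch of new grains. There is a close-packed configuration of all the grains that agrees with $\sigma$ up to row $2I-4L-4$.

*Proof.* Apply Lemma 3, and let $J$ be the low row among $2I-4L-1$ and $2I-4L$. Remove the grains above row $J$, of which there are at most $C$. Then make three substitutions with new grains.

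1. Replace each stud of rows $J-2$ to $J$ that has $u\le\frac34$ by a grain with $u>\frac34$. Studs have only NW bonds, so (1) is preserved.
2. Replace each full-line grain of row $J-1$ that has $u\ge-\frac12$ by a grain in $(-\frac34,-\frac12)$. Lowering $u$ preserves its NE bonds, and its studs exceed $\frac34$.
3. Replace every full-line grain of row $J$ by a grain in $(-\frac34,-\frac12)$. Its lower NE neighbour is now negative, and its studs exceed $\frac34$.

The remaining new grains, together with all the removed ones, form a $\frac1{20L}$-balanced set. Continue the pattern with them by Lemma 4. Row $J+1$ is high and carries values near $z_3(0)=\frac13$ and $z_5(0)=1$, which are compatible with row $J$. Lemma 2(b) finishes the proof. ∎

## III. Response of a pile shaken at constant amplitude

**Theorem 1.** Fix $0<x<x'<1$. For typical grains there are a packing and a time $t_*=e^{\Theta(N)}$ such that

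$$R(t_*+t_w,t_w)\le-c\qquad\text{for all }t_w\le t_*.$$

For each $t_w$, the response is positive at small $t$ and again at large $t$.

We begin with two standard estimates for reversible dynamics.

**Lemma 6.** Let $\Lambda$ be a connected component of $\{X\le K\}$ with at most $Q$ states. Start from $\sigma\in\Lambda$ at constant $x$.

(a) At any time, a state $\xi$ has probability at most $x^{X(\xi)-X(\sigma)}$. The probability of leaving $\Lambda$ by time $t$ is at most $tNQ\,x^{K+1-X(\sigma)}$.

(b) Suppose a path with $X\le B\le K$ joins $\sigma$ to $\{X\le A\}$. The mean time to reach this set or to leave $\Lambda$ is at most $4Q^2x^{A-B}$. The probability of leaving first is at most $4NQ^2x^{K+1-B}$.

*Proof.* The first bound is detailed balance. Exits occur only from states with $X=K$, at total rate at most $Nx$, which completes (a).

For (b), give the states weights $x^X$. Each move of the path has conductance at least $x^B/4$, so the resistance from $\sigma$ to the stopping set is at most $4Qx^{-B}$. By reversibility, the mean time spent at $\xi$ before stopping is at most $x^{X(\xi)}$ times this resistance [17]. Sum over $\xi$ for the first claim, and multiply by the exit rates for the second. ∎

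### A crust made of two kinds of grains

Permutations of distinguishable grains would make $Q$ too large to be useful at fixed $x$. We avoid them by a choice of the upper grains. Call a grain *weak* if $-\frac12<u<0$ and *strong* if $u>\frac12$. Among such grains, (1) depends only on the kinds: a NE bond must join two weak grains, and a NW bond must not.

Take the aligned pattern and reserve about $\theta N$ grains, with $\theta=1/100L$, for its upper part. Put weak grains there on the full lines and strong grains on the studs. For typical grains, the others form a $\frac1{20L}$-balanced set. By Lemma 4 they fill a base made of an even number of complete rows. The top row of this base has $u$ near $-\frac13$, so it is compatible with the upper part.

A *trap* is made by replacing three consecutive weak grains of a full line by a hole, a strong grain and a hole. We put the strong grain in an odd row and keep traps at least ten rows apart. The *crust* is the part of the pile from a full row upwards, this row being chosen a few rows above the highest trap.

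No grain can enter a hole below the crust. In the base this follows from Lemma 2(a). Elsewhere the move would create a NE bond containing a strong grain. The same reason excludes downward moves in the crust, so we have a packing.

Now apply (3) and Lemma 2 to the crust alone, with its first row as the floor. Let $I'$ be its value of $I$. We obtain the following *shielding property*:

> As long as the excess energy of the crust has not exceeded $I'-2$, nothing below it moves, and the energy is at least its initial value minus $L/2$.

While only weak and strong grains can move, we identify grains of the same kind. The resulting process is again Markovian and reversible, so Lemma 6 applies to it. Its components of $\{X\le K\}$ have size at most

$$Q=\exp(C\sqrt K\ln K).\tag{4}$$

To see this, note that in a tight cell one NE bond is weak–weak and the other is strong–hole. A level without defects is therefore determined by its bottom row. By (3), at most $\sqrt{2K}$ levels up to $I$ have defects, and at most $\sqrt{2K}+1$ rows above $2I$ are occupied. Each of these has at most $K+1$ possible positions and $C$ possible contents. This proves (4).

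### Proof of Theorem 1

Let $\ell=\Theta(N)$ be one twentieth of the height of the upper part, rounded down. Let $\sigma_0$ contain a single trap, $\ell+O(1)$ rows below the top. By (3), $X_0:=X(\sigma_0)=2\ell+O(1)$.

Let $\Lambda_B$ be the component of $\sigma_0$ in $\{X\le B\}$, and let $e(B)$ be the minimum of $X$ on it. For $B\le6\ell$, Lemma 2(a) shows that only weak and strong grains move. Hence $Q=e^{o(N)}$ by (4).

Shielding gives $e(B_0)\ge X_0-L$ for $B_0=X_0+\lfloor\ell/3\rfloor$. On the other hand, the trap can be opened in three steps:

1. Raise by two rows, starting from the top, the studs above the trap on the half line to its NW. This costs $\ell+O(1)$.
2. Move the strong grain of the trap into the vacated stud.
3. Let the weak grains above the trap fall by three rows each. This gains $3\ell+O(1)$.

Thus $e(X_0+\ell+C)\le C$.

Write $\varepsilon'=\ln(1/x')$. Choose $0<\gamma\le\frac12$ with $\varepsilon'(1+10\gamma)<\varepsilon$, and put $s=\lfloor\gamma\ell\rfloor$. Starting from $B_0$, increase the level in $\lceil1/\gamma\rceil$ steps of size $s$. The total decrease of $e$ is at least $2\ell-O(1)$, so at some level $B$ we have

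$$e(B+s)\le e(B)-s,\qquad B\le3.4\,\ell,\qquad D:=B-e(B)\ge\lfloor\ell/3\rfloor.$$

Start the pile from a minimizer of $X$ on $\Lambda_B$, which is necessarily a packing. Put $t_*=x'^{-(D+3s)}$.

By Lemma 6(a), the unperturbed pile leaves $\Lambda_B$ before time $2t_*$ with probability at most $2t_*NQx^D$. This is $O(e^{-cN})$, because $3s\le10\gamma D$. Its mean $X$ is therefore at least $e(B)-o(1)$.

With the same accuracy the replica starts in $\Lambda_B$. Apply Lemma 6(b) to it in $\Lambda_{6\ell}$, with barrier $B+s$ and target $A=e(B)-s$. The mean time is at most $4Q^2x'^{s}t_*$, and the probability of leaving first is exponentially small. After the target is reached, Lemma 6(a) bounds two further probabilities:

- that of leaving $\Lambda_{6\ell}$ before $t_*$, by $NQx'^{6\ell-B-2s}$;
- that of being in $\Lambda_{6\ell}$ with $X>e(B)-s/2$ at time $t_*$, by $Qx'^{s/2}$.

Hence the replica has $X\le e(B)-s/2$ at $t_*$, except on an event of probability $O(e^{-cN})$.

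That event does not affect the mean. By detailed balance, any labelled configuration has probability at most $x'^{X}x^{-X_0}$ in the replica. With the count given after Lemma 4, values $X>N^3$ thus contribute $o(1)$. We conclude that $R\le-s/3N$.

Finally, increasing $x$ raises all upward rates and lowers all downward ones, so $R$ has a positive initial slope. As $t\to\infty$ both piles equilibrate. The equilibrium energy increases with $x$, since its derivative in $\ln x$ is the variance of $E$. So $R$ has a positive limit. ∎

No threshold amplitude therefore exists above which the response is always positive. The negative branch is also transient.

## IV. Cooling and cyclic procedures

By a *cycle* we mean any piecewise constant $x(t)$ that rises to a value $x_{\max}<1$ and then falls. Either branch may be missing, and the final value may be zero. This includes the constant, cooling and cyclic procedures of Ref. [1], at any cooling rate.

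**Theorem 2.** For typical grains there is a packing $\sigma_*$ with $X\ge cN^2$ and the following property. Under any cycle, the probability that its energy has dropped by more than $L$ before time $t$ is at most

$$t\,\exp\!\big[C\sqrt N\ln N-cN\ln(1/x_{\max})\big].$$

*Proof.* Use the construction of Sect. III, with a trap in every tenth row among the first $\theta N/2L$ rows of the upper part. The crust holds at least $\theta N/2-O(1)$ grains, and the traps create at most $\theta N/10+O(1)$ defects. By (2), each trap lies at least $cN$ levels below $I$. Then (3) gives $X\ge cN^2$.

Stop the process when the excess energy of the crust exceeds $K=I'-2\ge cN$. By shielding, it suffices to bound the probability of stopping. Let $p_t$ be the law of the surviving process. It lives on $Q\le\exp(C\sqrt N\ln N)$ states. Put $\Delta=E-E(\sigma_*)$.

On the rising branch we have $p_t\le x(t)^\Delta$. This bound is preserved at fixed $x$ by the maximum principle. It is also preserved when $x$ increases, since it is trivial where $\Delta<0$. Consequently $g=p_t\,x_{\max}^{-\Delta/2}$ satisfies $g\le1$ up to the top of the cycle.

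On the falling branch we use a norm with a varying exponent, in the spirit of Ref. [14]. Define $q\in[1,2]$ by

$$1-\frac1q=\frac{\ln x_{\max}}{2\ln x}.$$

Then $\sum g^q=\sum(p_t/x^\Delta)^qx^\Delta$, which cannot increase at fixed $x$, by convexity. For $x=0$ we have $q=1$, and $\sum g$ cannot increase because the energy only falls.

When $x$ is lowered, $q$ decreases to some $q'$. Hölder's inequality gives $\|g\|_{q'}\le Q^{1/q'-1/q}\|g\|_q$. These factors multiply to at most $Q^{1/2}$ over the whole branch, and $\|g\|_2\le Q^{1/2}$ at its start. Hence at all times

$$p_t\le Q\,x_{\max}^{\Delta/2}.$$

Stopping occurs at rate at most $N$, and only from states with $\Delta\ge K-L$. Its probability is therefore at most $tNQ^2x_{\max}^{(K-L)/2}$. ∎

One might hope to escape this bound with a constant amplitude tuned to $N$. This fails.

**Corollary.** For every constant $x=x(N)<1$, there is a time $t\ge e^{cN}$ at which the pile started from $\sigma_*$ is close-packed with probability less than $1/2$.

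*Proof.* Take a close-packed configuration and move a highest grain along its NE line to row $2I+L+2+r$, with $r\ge1$. This multiplies the weight by at least $x^{C+r}$, and each image has at most $C$ preimages. Summing over $r$ shows that, for $\varepsilon\le1$, close-packed configurations have equilibrium probability at most $C\varepsilon$. If $\varepsilon$ is below a small constant, the claim thus holds at all large times. Otherwise it follows from Theorem 2. ∎

## V. Comparing procedures: evaporation followed by tapping

The procedures of Sect. IV are slow because free volume must be carried down from the surface, against the weight of the pile. This cost disappears if each layer is annealed while it is still at the surface. We show that such a history can be produced by controlling $x(t)$ alone.

**Theorem 3.** Let $L$ be even and not a multiple of 8. There is a procedure $x(t)$, depending only on $N$ and $L$, that vanishes after the time

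$$\exp\!\big[C(\ln N)^4\ln\ln N\big]$$

and has the following property. For typical grains, and uniformly in the initial packing, the pile ends close-packed with probability tending to one.

### The procedure

With sufficiently large constants $C$, set

$$m=\lceil C\ln N\rceil,\qquad B=\lceil Cm^2\rceil,\qquad K=B+L+2,\qquad Q=\big((3K+3)L\big)!\,,$$
$$x_1=(NQ)^{-4},\qquad T=x_1^{-B-1},\qquad\varepsilon_0=T^{-8},\qquad\kappa=\lfloor N/m\rfloor.$$

- *Evaporation.* Shake at $x=e^{-\varepsilon_0}$ for a time $\varepsilon_0^{-3}$, and then reset the clock.
- *Tapping.* Keep $x=0$, except for $\kappa$ taps of amplitude $x_1$ and duration $T$. They start at the times $t_k=\varepsilon_0^{-1}\ln[\kappa/(\kappa-k)]$ for $1\le k<\kappa$, and at $t_\kappa=T^9$.

The total duration is at most $2T^{24}$, and $\ln T=O(m^4\ln m)$. This is the time stated in the theorem.

### Evaporation

Let $\pi$ be the equilibrium law. Let $\mu$ be the law of $N$ independent grains, each with weight $x^h$ and with no constraint.

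**Lemma 7.** If $\varepsilon\le N^{-3}$, then $\pi$ is within $CN^2\varepsilon$ of $\mu$ in total variation, and the spectral gap is at least $\varepsilon^2N^{-C}$.

*Proof.* Under $\mu$, two given grains are within one row of each other with probability $O(\varepsilon)$. Since $\pi$ is $\mu$ conditioned on the absence of overlaps, the first claim follows. Moreover $\mu\le\pi\le2\mu$ on allowed configurations.

For the gap we use a path comparison [18]. Given any placement $\omega$ of the grains, rank them by row and break ties by label. Let $\varphi(\omega)$ be the allowed configuration obtained by raising the $k$-th grain by $5k$ rows. The moves of Lemma 1 provide two families of paths.

1. From an allowed $\sigma$ to $\varphi(\sigma)$: lift one row at a time from the top, and sort its grains by exchanges.
2. From $\varphi(\omega)$ to $\varphi(\omega')$, where $\omega'$ differs from $\omega$ by one step of one grain: exchange that grain in turn with those whose rank it crosses.

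Each path has length at most $N^C$. Along it the energy differs from that of $\sigma$ or $\omega$ by at most $CN^2$, so the weights agree within a bounded factor.

Each configuration lies on at most $N^C$ paths. In the first family, at most $L$ grains are between their initial and final positions, and their labels and displacements determine $\sigma$. In the second family there are at most two such grains. Their labels and displacements, with the initial rank and the step of the moving grain, determine $\omega$ and $\omega'$.

Let $\mathcal D$ and $\mathcal D_\mu$ be the Dirichlet forms of the model and of the independent grains. The Cauchy–Schwarz inequality along the paths gives

$$\pi\big[(f-f\circ\varphi)^2\big]\le N^C\mathcal D(f),\qquad\mathcal D_\mu(f\circ\varphi)\le N^C\mathcal D(f).$$

Independent grains have the gap of a single biased walk on a half-cylinder of fixed width, which is at least $c\varepsilon^2$. Therefore

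$$\mathrm{Var}_\pi f\le2\pi\big[(f-f\circ\varphi)^2\big]+4\,\mathrm{Var}_\mu(f\circ\varphi)\le\varepsilon^{-2}N^C\mathcal D(f).\qquad∎$$

By Lemma 1(a), any packing $\sigma$ has $E\le2N^2$, so $\ln[1/\pi(\sigma)]\le CN\ln(1/\varepsilon_0)$. The distance from equilibrium at time $t$ is at most $\pi(\sigma)^{-1/2}e^{-t\cdot\mathrm{gap}}$ [17]. Since $\varepsilon_0$ is smaller than any power of $1/N$, the law after evaporation is within $o(1)$ of $\mu$. This holds uniformly in the grains and in the initial packing.

We may therefore assume that the heights $h_g$ after evaporation are independent geometric variables, independent of the shapes.

### The fall of the grains

Put $t_0=0$, and let batch $k$ consist of the grains with $t_{k-1}<h_g\le t_k$. Each grain belongs to it with probability $(1+o(1))/\kappa$.

We use Chernoff's bound and the Dvoretzky–Kiefer–Wolfowitz inequality [19]. The latter states that $n$ independent grains fail to be $\eta$-balanced with probability at most $2e^{-2n\eta^2}$. With probability $1-o(1)$, every batch thus has between $m/2$ and $2m$ grains and is $\frac1{40L}$-balanced.

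Also with probability $1-o(1)$, all heights are below $T^9$, and they differ from each other and from every $t_k$ by more than $T^6$.

At $x=0$ an isolated grain falls at unit speed. Its Poisson fluctuations during the whole stage stay below $T^5$, and the taps displace it by only $O(NT)$. The grains therefore reach row $5N$ one at a time and between taps, grain $g$ arriving within $2T^5$ of the time $h_g$. After an arrival at most $CN^2$ downward moves remain, and they are completed within a time $T$. These statements fail with total probability $o(1)$.

Consequently, provided the taps keep the pile below row $5N$, tap $k$ acts on a packing of the first $k$ batches. All other grains are far above it.

### The taps

We show by induction that the pile is close-packed after each tap. Here $X$ refers to the grains that have landed.

At the start of a tap there is a close-packed configuration $\tau$ of these grains that differs from the actual packing only near the top. For the first tap, $\tau$ is given by Lemmas 4 and 2(b). For later taps, apply Lemma 5 to the state left by the preceding tap and to the new batch. The rows that $\tau$ retains are covered by tight cells, so the intervening downward moves cannot have changed them.

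In both cases, at most $3m$ grains lie above the common rows. By Lemma 1, a path with $X\le L+Cm^2\le B$ joins the actual packing to $\tau$.

By Lemma 2(a), the states of the corresponding component of $\{X\le K\}$ differ only within $3K+3$ rows. There are at most $Q$ of them, and all lie below row $5N$. Lemma 6 with $A=L$ now bounds the four ways in which the tap can fail:

| Failure | Probability at most |
|---|---|
| The component is left before $\{X\le L\}$ is reached | $4NQ^2x_1$ |
| Neither event occurs within the time $T$ | $4Q^2x_1$ |
| The component is left afterwards | $NQx_1^2$ |
| The tap ends inside the component with $X>L$ | $Qx_1$ |

The sum is $O(N^{-3})$, and there are fewer than $N$ taps. All taps therefore succeed with probability $1-o(1)$. After the last one $x=0$, and the energy can no longer increase.

The failure probability has been averaged over the grains, with a bound independent of the initial packing. Markov's inequality converts it into the statement for typical grains. This proves Theorem 3. ∎

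## VI. Conclusions

We have obtained exact results on the response and the compaction of the RTM in a tall silo. The closest packing has density $3/4$. A negative response, of order one per grain, occurs at every amplitude, including those for which the simulations of Ref. [1] did not reach it. It lies between two positive branches.

On the optimization problem our conclusion goes beyond that of Ref. [1]. Cooling from any fixed $x_{\max}<1$, however slowly, leaves the packing $\sigma_*$ with an excess energy of order $N^2$ for a time $e^{cN}$. Evaporation followed by tapping reduces the excess energy of that packing, and of every other one, to at most $L$ in quasi-polynomial time.

These results have the following limits.

- The width is fixed and even, and Theorem 3 excludes multiples of 8. For those widths a line pattern with no free line is possible.
- The packings of Theorems 1 and 2 are constructed. We have not proved the same behaviour for a typical poured pile, although Theorem 3 does apply to it.
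- Theorem 2 says nothing about a cooling that starts within about $N^{-1/2}\ln N$ of $x=1$.
- The procedure of Theorem 3 needs a container of quasi-polynomial height and has large constants. It establishes a difference in scaling and is not meant as a laboratory recipe.

Whether polynomial time suffices, and whether the separation persists when width and height grow together, remain open.
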